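\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\aut}{{\mathfrak{aut}}}
\newcommand{\sA}{{\mathcal A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title[Causal homeomorphisms]{Causal homeomorphisms of homogeneous spaces and symmetric spaces}
\author{Claude}
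\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a manifold with a field of convex cones, such as a homogeneous space with an invariant cone. We ask how much of the geometry of $M$ is determined by its causal order. Classical answers are due to Alexandrov for constant cone fields and to Hawking, King and McCarthy for Lorentzian light cones. We prove that for locally Lipschitz fields of cones without half-line factors, every causal homeomorphism is a $C^1$-diffeomorphism, and that on homogeneous spaces it is real analytic. No smoothness of the boundary of the cones is required. We then show that on an irreducible symmetric space of dimension at least three, with any invariant cone, every causal homeomorphism is affine. In particular, this determines all isomorphisms between bi-invariant conal orders on simple Lie groups.
\end{abstract}

\maketitle

\section{Introduction}
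All vector spaces are real and finite-dimensional, and all manifolds are connected and second countable. A {\em cone} means a closed convex cone which has nonempty interior and contains no line. We write $\Aut(C)$ for the group of linear automorphisms of a cone $C$ and $\aut(C)$ for its Lie algebra. A cone $C$ has a {\em half-line factor} if $C = \R_{\geq 0}\, a + C_1$, where $C_1$ lies in a hyperplane through the origin not containing $a$. Every cone of dimension $1$ or $2$ has such a factor.

\medskip
Fields of cones occur in the causality theory of spacetimes and in the theory of ordered Lie groups and homogeneous spaces (see \cite{HO} and \cite{Mi}). This paper concerns the maps which preserve the order defined by such a field. The precise terms are as follows.

\begin{definition}\label{d.causal} Let $M$ be a manifold of dimension $n$.
\begin{itemize}
\item[(i)] A {\em cone structure} on $M$ is a family of cones $C_x \subset T_xM$ which is locally Lipschitz: around each point there are a chart and a constant $k$ such that $\dist(v, C_y) \leq k |x-y|\,|v|$ for all $v \in C_x$. It is {\em smoothly} (resp.\ {\em analytically}) {\em isotrivial} if there is a cone $C \subset \R^n$ such that $M$ is covered by smooth (resp.\ real analytic) local frames $F(x): \R^n \to T_xM$ with $F(x) C = C_x$.
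\item[(ii)] A {\em causal curve} is a Lipschitz curve whose velocity lies in the cones almost everywhere. For an open set $U \subset M$, write $x \leq_U y$ if there is a causal curve in $U$ from $x$ to $y$, and let $\preceq_U$ be the closure of this relation in $U \times U$. We say that $M$ is {\em ordered} if $\preceq_M$ is a partial order.
\item[(iii)] The germ of $\preceq_U$ at $(x,x)$ is the same for all sufficiently small neighborhoods $U$ of $x$ (see Set-up \ref{setup}). It is called the {\em local order} at $x$.
\item[(iv)] A homeomorphism $f: M \to M'$ between manifolds with cone structures is {\em causal} if it carries the local order at each point $x$ onto the local order at $f(x)$.
\end{itemize}
\end{definition}

For instance, a homeomorphism is causal if it and its inverse preserve causal curves up to reparametrization. An $H$-invariant cone in $\fg/\fh$ defines a $G$-invariant cone structure on a homogeneous space $G/H$, and this structure is analytically isotrivial.

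Causal maps are well understood in two situations. The first is that of a constant cone structure. The next theorem is due to Alexandrov \cite{Al} (see also \cite[Theorem 1.1]{LGI}). For Minkowski space it is the Alexandrov--Zeeman theorem.

\begin{theorem}\label{t.Alexandrov}
Let $C \subset V$ and $C' \subset V'$ be cones, and assume that $C$ has no half-line factor. Then a bijection $f: V \to V'$ satisfying $$y - x \in C \iff f(y) - f(x) \in C'$$ is affine.
\end{theorem}

The second is that of quadratic cones, treated by Hawking, King and McCarthy \cite{HKM} (see also \cite{Ma} and \cite{Pe}).

\begin{theorem}\label{t.HKM}
A causal homeomorphism between smooth time-oriented Lorentzian manifolds of dimension at least $3$ is a smooth conformal diffeomorphism.
\end{theorem}

What remains of these theorems when the cones are neither constant nor quadratic? For left-invariant orders on noncommutative Lie groups, this question has been pursued in Alexandrov's school, for particular groups and cones (see \cite{Gu} and \cite{Le}). For symmetric spaces, Bertram \cite{Be} and Kaneyuki \cite{Ka} determined the causal {\em diffeomorphisms} of causal Makarevich spaces, whose cones come from Euclidean Jordan algebras, and Andersen and Cowling \cite{AC} treated de Sitter space without assuming differentiability. These results leave out most invariant cones. A simple Lie algebra of Hermitian type, for example, usually contains a continuum of them (\cite{Vi}), and their boundaries have edges and flat pieces.

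The proof of Theorem \ref{t.Alexandrov} rests on parallelograms of extreme rays, which need not close up when the structure is not constant. The proof of Theorem \ref{t.HKM} rests on the smoothness of the flow of null geodesics, which has no counterpart for a general convex cone. We keep from \cite{HKM} the idea of comparing a map at distant null-related points, and we carry it out by means of convexity alone. This gives a common extension of the regularity statements in the two theorems.

\begin{theorem}\label{t.main1}
Let $M$ and $M'$ be manifolds with cone structures and let $f: M \to M'$ be a causal homeomorphism.
\begin{itemize}
\item[(i)] If no cone of $M$ or $M'$ has a half-line factor, then $f$ is a $C^1$-diffeomorphism and ${\rm d}_x f (C_x) = C'_{f(x)}$ for all $x \in M$.
\item[(ii)] If both structures are smoothly (resp.\ analytically) isotrivial and the cone of $M$ has no half-line factor, then $f$ is a smooth (resp.\ real analytic) diffeomorphism.
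\end{itemize}
When $M$ and $M'$ are ordered, every isomorphism of partially ordered sets $(M, \preceq_M) \to (M', \preceq_{M'})$ is a causal homeomorphism.
\end{theorem}

Half-line factors have to be excluded. For the constant structure with cone $\R_{\geq 0} \times C_1$, the map $(t,y) \mapsto (g(t), y)$ is causal for every increasing homeomorphism $g$ of $\R$. For homogeneous spaces we deduce the following.

\begin{corollary}\label{c.homogeneous}
Let $M = G/H$ be a homogeneous space of dimension $n$ with an invariant cone structure whose cone $C$ has no half-line factor.
\begin{itemize}
\item[(i)] The causal homeomorphisms of $M$ onto itself are real analytic and form a Lie group of dimension at most $2n + \dim \Aut(C)$.
\item[(ii)] Suppose that $H$ is trivial, that $\dim \Aut(C) = 1$, and that $[u,v] \notin \R u + \R v$ for some $u, v \in \fg$. Then each of them is an automorphism of $G$ followed by a left translation.
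\end{itemize}
\end{corollary}

For symmetric spaces we can say more. A {\em symmetric space} is a quotient $G/H$, where $G$ is a connected Lie group with an involution $\tau$ and $H$ is an open subgroup of the fixed point group of $\tau$. It is {\em irreducible} if $\fg$ is semisimple and has no $\tau$-stable ideals other than $0$ and $\fg$. A map between symmetric spaces is {\em affine} if it is smooth and preserves their canonical connections.

\begin{theorem}\label{t.main2}
Let $M = G/H$ and $M'$ be symmetric spaces with invariant cone structures. Assume that $M$ is irreducible of dimension at least $3$, and let $C$ be its cone at the base point.
\begin{itemize}
\item[(i)] Every causal homeomorphism $M \to M'$ is affine.
\item[(ii)] If the isotropy representation of $H$ is irreducible and $\Aut(C)$ is not transitive on the interior of $C$, then every causal homeomorphism between connected open subsets of $M$ and $M'$ is affine.
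\end{itemize}
\end{theorem}

\begin{corollary}\label{c.group}
Let $G$ and $G'$ be connected Lie groups with simple Lie algebras, equipped with the bi-invariant cone structures given by invariant cones $C \subset \fg$ and $C' \subset \fg'$. The causal homeomorphisms $G \to G'$ are exactly the maps $$x \mapsto g\, \alpha(x)^{\pm 1},$$ where $g \in G'$ and $\alpha: G \to G'$ is an isomorphism of Lie groups satisfying $\pm {\rm d}\alpha(C) = C'$, with the same sign.
\end{corollary}

Theorem \ref{t.main2} (i) fails without irreducibility: the fractional linear transformations of ${\rm U}(n)$ are causal, and most of them are not affine. It is also a global statement. The Cayley transform identifies a neighborhood of the identity in ${\rm Sp}(2n, \R)$ causally with an open set of symmetric matrices, ordered by the positive semidefinite cone, and the dilations give local causal maps which are not affine.

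Two natural problems are not addressed here. One is to describe the causal homeomorphisms when the cone has a half-line factor but the structure is not locally a product. The other is to extend Theorem \ref{t.main2} to reducible symmetric spaces, with a list of the exceptions.

The paper is arranged as follows. Section \ref{s.cones} collects what we need on normals of a cone (\ref{ss.normal}), on its infinitesimal automorphisms (\ref{ss.prolong}) and on torsion-free connections preserving a cone structure (\ref{ss.connection}). In Section \ref{s.regularity} we prove Theorem \ref{t.main1} (i), (ii) and Corollary \ref{c.homogeneous}, assuming one estimate, Lemma \ref{l.technical}. Theorem \ref{t.main2} and Corollary \ref{c.group} are proved in Section \ref{s.symmetric}. The arguments which handle causal curves directly, namely the proofs of Lemma \ref{l.technical} and of the last assertion of Theorem \ref{t.main1}, are in Section \ref{s.curves}.

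\section{Preliminaries on convex cones and connections}\label{s.cones}

\subsection{Normals of a cone}\label{ss.normal}

\begin{notation}\label{n.gauge}
Let $C \subset V$ be a cone with $\dim V = n$, let $C^* \subset V^*$ be its dual cone and let $e$ be an interior point of $C$. The set $B := \{ \xi \in C^* \mid \xi(e) = 1\}$ is compact, and
$$\varphi(w) := \min \{ s \in \R \mid w + se \in C \} = \max_{\xi \in B} \, (-\xi(w))$$
is a convex Lipschitz function with $C = \{\varphi \leq 0\}$ and $\varphi(w + se) = \varphi(w) - s$. A point $v \in \partial C$ is {\em regular} if $\varphi$ is differentiable at $v$. In this case $\xi := - {\rm d}_v \varphi$ is the only element of $B$ vanishing at $v$. We call it the {\em normal} of $C$ at $v$.
\end{notation}

The absence of half-line factors will mainly be used through the next lemma.

\begin{lemma}\label{l.normal}
Assume that $C$ has no half-line factor and let $\xi$ be a normal of $C$. Then there is a basis $\eta_1, \ldots, \eta_n$ of $V^*$, consisting of normals different from $\xi$, such that
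\begin{itemize}
\item[(i)] $\xi, \eta_2, \ldots, \eta_n$ is also a basis;
\item[(ii)] $\eta_2, \ldots, \eta_n$ have no common zero on $C \setminus \{0\}$; and
\item[(iii)] if $\xi, \eta_1, \ldots, \eta_n$ are eigenvectors of an endomorphism of $V^*$, then $\xi$ and $\eta_1$ have the same eigenvalue.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\varphi$ is differentiable at a dense set of points $w$, and for these $w + \varphi(w) e$ is regular. Hence $\varphi$ is the supremum of the negatives of the normals, and $C$ is the set where all normals are nonnegative.

Suppose that a vector $a \neq 0$ is annihilated by all normals other than $\xi$. As $C$ contains no line, we may assume $\xi(a) = 1$. Then $a \in C$, and $w - \xi(w) a \in C$ for all $w \in C$. Thus $C$ has a half-line factor, a contradiction.

So the normals other than $\xi$ contain a basis $\eta_1, \ldots, \eta_n$. Write $\xi = \sum_j b_j \eta_j$. At a regular point with normal $\xi$, all the $\eta_j$ are positive. Hence some $b_j$ is negative, say $b_1$. This gives (i) and (iii). The common kernel of $\eta_2, \ldots, \eta_n$ is spanned by a vector $u$ with $\eta_1(u) = 1$ and $\xi(u) = b_1 < 0$. Neither $u$ nor $-u$ lies in $C$, which proves (ii).
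\end{proof}

\subsection{Infinitesimal automorphisms and their prolongations}\label{ss.prolong}

\begin{lemma}\label{l.rankone}
If $C$ has no half-line factor, then $\aut(C)$ contains no endomorphism of rank one.
\end{lemma}

\begin{proof}
Let $X \in \aut(C)$ have rank one. If $X^2 = 0$, then $C$ contains the line $\exp(\R X) w = w + \R Xw$ for any $w \in C$ with $Xw \neq 0$, which is impossible. So we may assume $X^2 = X$. Then $\exp(tX) = \Id - X + {\rm e}^t X$. Letting $t \to \pm \infty$, we see that $X$ and $\Id - X$ map $C$ into itself. Thus $C = XC + (\Id - X)C$ has a half-line factor.
\end{proof}

\begin{definition}\label{d.prolong} Let $C \subset V$ be a cone.
\begin{itemize}
\item[(i)] A vector $a \neq 0$ is {\em exposed} if $C \cap \ker \xi = \R_{\geq 0}\, a$ for some $\xi \in C^*$. Let $\Ex(C)$ be the closure in $V \setminus \{0\}$ of the set of exposed vectors. By Straszewicz's theorem (\cite[Theorem 18.6]{Ro}), it contains the generators of all extreme rays, so it spans $V$. For $a \in \Ex(C)$, the space $\aut(C) a$ contains $a$, and we set $m(a) := \dim (\aut(C) a) - 1$.
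\item[(ii)] The {\em first prolongation} $\aut(C)^{(1)}$ is the space of symmetric bilinear maps $S: V \times V \to V$ such that $S_u := S(u, \cdot)$ lies in $\aut(C)$ for all $u$. We put $\beta_S(u) := \tr S_u$. The {\em second prolongation} $\aut(C)^{(2)}$ is the space of symmetric trilinear maps $S': V^3 \to V$ such that $S'(u, \cdot, \cdot) \in \aut(C)^{(1)}$ for all $u$.
\end{itemize}
\end{definition}

Parts (ii) and (iii) of the next lemma are close to known facts on infinitesimal automorphisms of tube domains (compare \cite{KMO}). We include the short proofs.

\begin{lemma}\label{l.prolong} Let $S \in \aut(C)^{(1)}$.
\begin{itemize}
\item[(i)] For $a \in \Ex(C)$ and $m = m(a)$, there is $\sigma \in \R$ such that
$$S(a,a) = \sigma a, \qquad \beta_S(a) = \Big(1 + \frac{m}{2}\Big) \sigma, \qquad \tr (S_a^2) = \Big(1 + \frac{m}{4}\Big) \sigma^2.$$
\item[(ii)] The map $\aut(C)^{(1)} \to V^*$, $S \mapsto \beta_S$, is injective. If it is surjective, then $\Aut(C)$ is transitive on the interior of $C$.
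\item[(iii)] If $C$ has no half-line factor, then $\aut(C)^{(2)} = 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ be exposed by $\xi \in C^*$. For $X \in \aut(C)$, the function $t \mapsto \xi(\exp(tX) a)$ has a minimum at $t=0$, so $\xi(Xa) = 0$. Hence $\xi(S_a u) = \xi(S_u a) = 0$ for all $u$. It follows that $\exp(t S_a)$ preserves $C \cap \ker \xi$, so $S(a,a) \wedge a = 0$. By continuity, this equation holds on the $\Aut(C)$-stable set $\Ex(C)$. Write $S(a,a) = \sigma a$. Differentiating the equation along the orbit of $a$, we get
$$2 S(a,w) - \sigma w \in \R a \quad \mbox{ for all } w \in \aut(C) a.$$
Moreover $S_a u = S_u a \in \aut(C) a$ for all $u \in V$. Thus $S_a$ acts on the successive quotients of $0 \subset \R a \subset \aut(C) a \subset V$ by the scalars $\sigma, \sigma/2$ and $0$. This proves (i).

On the interior of $C$, consider $\psi(x) := \log \int_{C^*} {\rm e}^{-\xi(x)} {\rm d} \xi$. Its Hessian $g_x$ is positive definite, and $\psi(hx) = \psi(x) - \log |\det h|$ for $h \in \Aut(C)$ (\cite[Section I.3]{FK}). Hence ${\rm d}_x\psi (Xx) = - \tr X$ for $X \in \aut(C)$. Differentiation in $x$ gives $g_x(Xx, w) = - {\rm d}_x \psi(Xw)$. Taking $X = S_x$, we obtain
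$$g_x(S(x,x), w) = - {\rm d}_x \psi(S_w x) = \beta_S(w).$$
So $\beta_S$ determines $S$. If every linear form is some $\beta_S$, then the vectors $S_x x \in \aut(C) x$ fill up $V$. In that case all orbits in the interior of $C$ are open, so there is only one. This proves (ii).

Let $S' \in \aut(C)^{(2)}$ and $a \in \Ex(C)$. The endomorphism $u \mapsto S'(u,a,a)$ belongs to $\aut(C)$, and its image lies in $\R a$ by (i). It is zero by Lemma \ref{l.rankone}. By (i) again, $\beta_{S'(u, \cdot, \cdot)}$ vanishes on $\Ex(C)$ for every $u$. Now (ii) gives $S' = 0$.
\end{proof}

\subsection{Torsion-free connections preserving a cone structure}\label{ss.connection}
An affine connection {\em preserves} a cone structure if its parallel transports do. Part (i) of the next proposition says that the geodesics of a torsion-free such connection in exposed directions depend only on the cones. It is a convex counterpart of the uniqueness of the characteristic conic connection of a holomorphic cone structure (\cite{HM}), which Hwang and Li \cite{HL} apply to the canonical connection of a complex symmetric space. Our convention for the Ricci tensor is $\Ric(Y,Z) = \tr (X \mapsto R(X,Y)Z)$.

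\begin{proposition}\label{p.geodesic}
Let $\nabla$ and $\widetilde{\nabla} = \nabla + S$ be torsion-free connections preserving a smoothly isotrivial cone structure. Then $S$ takes its values in $\aut(C_x)^{(1)}$. Let $\gamma(t)$ be a $\nabla$-geodesic with $\dot\gamma(0) \in \Ex(C_{\gamma(0)})$ and set $m = m(\dot\gamma(0))$. Define $\sigma(t)$ and $\lambda(t)$ by
$$S(\dot\gamma, \dot\gamma) = \sigma \dot\gamma, \qquad \lambda(t) = \exp\Big(-\frac{1}{2} \int_0^t \sigma \Big).$$
Then
\begin{itemize}
\item[(i)] $\gamma$ is a $\widetilde{\nabla}$-geodesic in the parameter $s(t) = \int_0^t \lambda^{-2}$; and
\item[(ii)] $\widetilde{\Ric}(\dot\gamma, \dot\gamma) - \Ric(\dot\gamma, \dot\gamma) = m \ddot\lambda/\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
In a frame as in Definition \ref{d.causal} (i), both connection forms have values in $\aut(C)$. Their difference $S$ is symmetric, so it lies in the first prolongation. So does $\nabla_X S$ for every $X$, because parallel transport preserves the cones. For the same reason, $a := \dot\gamma(t)$ lies in $\Ex(C_{\gamma(t)})$ and $m(a) = m$ for all $t$. Thus $\sigma$ is well-defined by Lemma \ref{l.prolong} (i). As $\widetilde{\nabla}_{\dot\gamma} \dot\gamma = \sigma \dot\gamma$ and $\ddot s = \sigma \dot s$, we have (i).

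The left-hand side of (ii) is the trace of
$$X \mapsto (\nabla_X S)(a,a) - (\nabla_a S)(X,a) + S(X, S(a,a)) - S(a, S(X,a)).$$
We apply Lemma \ref{l.prolong} (i) to each term. The first has image in $\R a$ and sends $a$ to $\dot\sigma a$, so its trace is $\dot\sigma$. The whole trace is therefore
$$\dot\sigma - \Big(1 + \frac{m}{2}\Big) \dot\sigma + \Big(1 + \frac{m}{2}\Big) \sigma^2 - \Big(1 + \frac{m}{4}\Big) \sigma^2 = m \Big( \frac{\sigma^2}{4} - \frac{\dot\sigma}{2} \Big),$$
which equals $m \ddot\lambda/\lambda$.
\end{proof}

\section{Regularity of causal homeomorphisms}\label{s.regularity}

\subsection{The arrival function}
We encode the local order by a function of two points.

\begin{setup}\label{setup}
Given a point of a manifold with a cone structure, take a chart centered at this point whose range is a ball $U \subset \R^n$, and put $C := C_0$. If $U$ is small enough, there are a constant $k$, a linear form $\theta$ and a vector $e$ such that for all $x, y \in U$,
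\begin{itemize}
\item[(1)] $\dist(v, C_y) \leq k|x-y|\,|v|$ and $|v| \leq \theta(v)$ for $v \in C_x$; and
\item[(2)] $e + w \in C_x$ whenever $|w| \leq 1$.
\end{itemize}
By (1), a causal curve in $U$ from $x$ to $y$ has length at most $\theta(y-x)$. So it stays near $0$ when $x$ and $y$ are near $0$, which justifies Definition \ref{d.causal} (iii). With $\varphi$ as in Notation \ref{n.gauge}, define
$$T(x,y) := \inf \{ s \in \R \mid y + se \in U, \ x \leq_U y + se \}, \qquad \Phi(x,y) := \varphi(y-x).$$
We call $T$ the {\em arrival function}. Note that $T(x, y+se) = T(x,y) - s$. For $p = (x,y)$ and $r>0$, write $|p| := |x| + |y|$ and $T_r(p) := T(rp)/r$.
\end{setup}

The convex function $\Phi$ is the arrival function of the constant structure $C$. The next lemma, proved in Section \ref{s.curves}, shows that $T$ retains part of this convexity. What matters in (ii) is that the error term is proportional to $\varepsilon$.

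\begin{lemma}\label{l.technical}
In Set-up \ref{setup}, there is a constant $A$ such that the following hold for all small $r>0$, all $p = (x,y)$ and $q$ with $|p|, |q| \leq r$, and all $\varepsilon \in [0,1]$.
\begin{itemize}
\item[(i)] $|T(p) - \Phi(p)| \leq A r^2$.
\item[(ii)] $T((1-\varepsilon) p + \varepsilon q) \leq (1-\varepsilon) T(p) + \varepsilon \Phi(q) + \varepsilon A r^2$.
\item[(iii)] If $T(p) \leq 0$, then $|y-x| \leq \theta(y-x)$ and $\dist(y-x, C) \leq A r |y-x|$.
\end{itemize}
\end{lemma}

By (i), the functions $T_r$ converge to $\Phi$ uniformly on compact sets as $r \to 0$.

\begin{proposition}\label{p.T} In Set-up \ref{setup}, we have the following.
\begin{itemize}
\item[(i)] $T$ is Lipschitz near $(0,0)$.
\item[(ii)] Let $v$ be a regular point of $\partial C$ with normal $\xi$, let $z \in \R^n$ and let $\kappa > 0$. There is an open neighborhood $O$ of $(z, z+v)$ such that
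$$| T_r(p + (a,b)) - T_r(p) - \xi(a) + \xi(b) | \leq \kappa (|a| + |b|)$$
for all small $r$, whenever $p$ and $p + (a,b)$ lie in $O$.
\item[(iii)] Let $v_1, \ldots, v_l$ be regular points whose normals are linearly independent. For each $\rho > 0$ there is $\rho' > 0$ with the following property. If $r < \rho'$, $|y| < \rho'$ and $|w_j - v_1 - v_j| < \rho'$ for $2 \leq j \leq l$, then there is $z$ with $|z - v_1| < \rho$ and
$$T_r(y,z) = T_r(z, w_2) = \cdots = T_r(z, w_l) = 0.$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $p, p'$ range over a bounded set, with $0 < |p' - p| \leq \rho \leq 1$, and put $u := (p'-p)/|p'-p|$. Rescale Lemma \ref{l.technical} (i), (ii) and apply them with $q = p + \rho u$ and $\varepsilon = |p'-p|/\rho$. This gives
\begin{equation}\label{e.slope}
\frac{T_r(p') - T_r(p)}{|p'-p|} \leq \frac{\Phi(p + \rho u) - \Phi(p) + A_1 r}{\rho}
\end{equation}
for small $r$, where $A_1$ depends only on the bounded set. Since $\Phi$ is Lipschitz, (i) follows by fixing $r$ and $\rho$.

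The function $\Phi$ is differentiable at $p_0 = (z, z+v)$, with differential $L(a,b) = \xi(a) - \xi(b)$. Choose $\rho$ such that $|\Phi(p_0 + \rho u) - \Phi(p_0) - \rho L(u)| \leq \kappa \rho/2$ whenever $|u| = 1$. If $O$ and $r$ are small, the right-hand side of (\ref{e.slope}) is at most $L(u) + \kappa$ for $p, p' \in O$. Exchanging $p$ and $p'$ gives the opposite bound, and (ii) follows.

Let $\xi_j$ be the normal at $v_j$. The map
$$z \mapsto \big( -\Phi(0,z), \ \Phi(z, v_1 + v_2), \ \ldots, \ \Phi(z, v_1 + v_l) \big) \in \R^l$$
vanishes at $v_1$, where it has the surjective differential $(\xi_1, \ldots, \xi_l)$. Restrict it to an $l$-dimensional affine subspace through $v_1$ on which this differential is bijective. On a small ball about $v_1$, the restriction has no zero on the boundary and has degree $\pm 1$. So every continuous map which is uniformly close to it has a zero in the ball. This applies to $z \mapsto (-T_r(y,z), T_r(z,w_2), \ldots, T_r(z,w_l))$ and proves (iii).
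\end{proof}

Near $(0,0)$, the relation $\leq_U$ contains $\{T<0\}$ and is contained in $\{T \leq 0\}$. Since $T$ is continuous and $T(x, y+se) = T(x,y) - s$, the local order is $\{T \leq 0\}$ and its interior is $\{T < 0\}$.

In the rest of this section, $f: M \to M'$ is a causal homeomorphism. We use Set-up \ref{setup} at a point of $M$ and at its image, so that $f(0) = 0$, and we mark the objects on $M'$ by a prime. By the preceding paragraph,
\begin{equation}\label{e.sign}
{\rm sign}\, T'(f(x), f(y)) = {\rm sign}\, T(x,y) \quad \mbox{ for all } x, y \mbox{ near } 0.
\end{equation}

\subsection{Lipschitz continuity}
Monotonicity makes the stretching of $f$ finite on a dense set. We show that the stretching at $n(n-1)$ suitable points controls the stretching on a whole neighborhood of $0$.

\begin{proposition}\label{p.Lipschitz}
If $C'$ has no half-line factor, then $f$ is Lipschitz near $0$.
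\end{proposition}

\begin{proof}
For $x$ near $0$ and small $\varepsilon > 0$, put
$$\delta(x, \varepsilon) := f(x + \varepsilon e) - f(x - \varepsilon e), \qquad \Lambda(x) := \limsup_{\varepsilon \to 0} \frac{|\delta(x,\varepsilon)|}{\varepsilon} \in [0, \infty].$$
By (\ref{e.sign}) and Lemma \ref{l.technical} (iii), we have $|\delta| \leq \theta'(\delta)$. In particular, $\theta' \circ f$ is increasing on each segment parallel to $e$, hence differentiable almost everywhere on it. So $\Lambda$ is finite on a dense set.

If $|y - x| \leq \varepsilon$, then both $x$ and $y$ lie between $x - \varepsilon e$ and $x + \varepsilon e$ in the local order, by Set-up \ref{setup} (2). Lemma \ref{l.technical} (iii) then gives $|f(y) - f(x)| \leq 2 \theta'(\delta(x,\varepsilon))$. Thus the pointwise Lipschitz constant of $f$ at $x$ is at most $2 |\theta'| \Lambda(x)$, and it suffices to bound $\Lambda$ near $0$.

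Choose normals $\xi_1, \ldots, \xi_n$ of $C'$ which form a basis. For each $i$, Lemma \ref{l.normal} provides normals $\xi_{i2}, \ldots, \xi_{in}$ which complete $\xi_i$ to a basis and have no common zero on $C' \setminus \{0\}$. Let $v_i$ and $v_{ij}$ be regular points with these normals. By compactness, there is $\kappa > 0$ such that each of the $n+1$ families $\mathcal{N} = \{\xi_1, \ldots, \xi_n\}$ and $\mathcal{N} = \{\xi_{i2}, \ldots, \xi_{in}\}$ satisfies
\begin{equation}\label{e.coercive}
\max_{\xi \in \mathcal{N}} \xi(w) \geq 2 \kappa |w| \quad \mbox{ whenever } \dist(w, C') \leq \kappa |w|.
\end{equation}
Apply Proposition \ref{p.T} (ii) to $T'$ with this $\kappa$, to get neighborhoods $O_i$ of $(0, v_i)$ and $O_{ij}$ of $(v_i, v_i + v_{ij})$. Choose $\rho$ such that they contain the balls of radius $2\rho$ about these pairs. Let $\rho' \leq \rho$ be given by Proposition \ref{p.T} (iii) for all the systems $v_i, v_{i2}, \ldots, v_{in}$. Finally, fix a small $r < \rho'$. All the points used below are then close to $0$, and by Lemma \ref{l.technical} (iii) we may assume that $\dist(\delta, C') \leq \kappa |\delta|$ at these points for small $\varepsilon$.

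Call $(x,y)$ a {\em null pair of type} $\xi_i$ (resp.\ $\xi_{ij}$) if $T(x,y) = 0$ and $(f(x), f(y))/r$ lies in $O_i$ (resp.\ $O_{ij}$). Let $(x,y)$ be a null pair of type $\xi$. Since $T$ is Lipschitz, there is a constant $K$, independent of the pair, such that
$$T(x + \varepsilon e, y + K \varepsilon e) < 0 < T(x - \varepsilon e, y - K \varepsilon e)$$
for small $\varepsilon > 0$. By (\ref{e.sign}), the same inequalities hold for $T'$ at the images of these two pairs. The images differ by $(\delta(x,\varepsilon), \delta(y, K\varepsilon))$, so Proposition \ref{p.T} (ii) gives
$$\xi(\delta(x,\varepsilon)) \leq \kappa |\delta(x,\varepsilon)| + (|\xi| + \kappa) |\delta(y, K \varepsilon)|.$$
Combining this with (\ref{e.coercive}), we obtain a constant $K_1$ with the following property. If $\mathcal{N}$ is one of our families and $(x, y_{\xi})$ is a null pair of type $\xi$ for each $\xi \in \mathcal{N}$, then
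\begin{equation}\label{e.transfer}
\Lambda(x) \leq K_1 \max_{\xi \in \mathcal{N}} \Lambda(y_{\xi}).
\end{equation}

Now choose points $x_{ij}$ with $\Lambda(x_{ij}) < \infty$ and $|f(x_{ij})/r - v_i - v_{ij}| < \rho'$. Let $x$ be any point with $|f(x)| < \rho' r$. By Proposition \ref{p.T} (iii) for $T'$ and by (\ref{e.sign}), there is for each $i$ a point $x_i$ such that $(x, x_i)$ is a null pair of type $\xi_i$ and $(x_i, x_{ij})$ is a null pair of type $\xi_{ij}$ for $2 \leq j \leq n$. Using (\ref{e.transfer}) twice, we get $\Lambda(x) \leq K_1^2 \max_{i,j} \Lambda(x_{ij})$. This bound is finite and independent of $x$.
\end{proof}

\subsection{Differentiability}
A {\em tangent map} of $f$ at $x$ is a locally uniform limit of the maps $w \mapsto (f(x + \varepsilon w) - f(x))/\varepsilon$ along a sequence of scales $\varepsilon \to 0$.

\begin{lemma}\label{l.tangent}
Assume that $f$ is bi-Lipschitz near $x$ and that $C_x$ has no half-line factor. Then any sequence of scales has a subsequence defining a tangent map at $x$. Each tangent map is a linear isomorphism which sends $C_x$ onto $C'_{f(x)}$.
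\end{lemma}

\begin{proof}
We may assume $x = 0$. By the Arzel\`a--Ascoli theorem, the rescaled maps and their inverses converge along a subsequence to a bi-Lipschitz bijection $Q$ of $\R^n$ and its inverse. If $\Phi(a,b) < 0$, then $T_{\varepsilon}(a,b) < 0$ for small $\varepsilon$, and (\ref{e.sign}) gives $\Phi'(Qa, Qb) \leq 0$ in the limit. By continuity, $b - a \in C$ implies $Qb - Qa \in C'$. The same argument applies to $Q^{-1}$, so $Q$ is linear by Theorem \ref{t.Alexandrov}.
\end{proof}

\begin{proposition}\label{p.C1}
If $f$ is locally bi-Lipschitz and no cone of $M$ has a half-line factor, then $f$ is of class $C^1$.
\end{proposition}

\begin{proof}
By Rademacher's theorem, $f$ is differentiable on a set $D$ of full measure. It suffices to show that ${\rm d} f|_D$ has a limit at each point, say at $0$. Indeed, if the limit is $Q$, then $f - Q$ has arbitrarily small Lipschitz constant on small balls about $0$, so ${\rm d}_0 f = Q$. Thus let $x_k, \tilde{x}_k \in D$ tend to $0$, with ${\rm d}_{x_k} f \to Q$ and ${\rm d}_{\tilde{x}_k} f \to \widetilde{Q}$. We have to show $Q = \widetilde{Q}$. All tangent maps near $0$ are uniformly bounded, and we pass to subsequences freely.

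Choose $r_k \to 0$ such that $x_k/r_k$ and $\tilde{x}_k/r_k$ tend to $0$, and such that the scales $r_k$ define a tangent map at $0$. After a linear change of the chart of $M'$, this tangent map is the identity. Then $C' = C$, and we may take $e' = e$. Note that $z_k/r_k \to z$ implies $f(z_k)/r_k \to z$.

We claim the following. Let $v$ be a regular point with normal $\xi$, and let
$$z_k/r_k \to z, \qquad w_k/r_k \to z + v, \qquad T(z_k, w_k) = 0.$$
For each $k$, take tangent maps at $z_k$ and $w_k$ along one and the same sequence of scales, and suppose that they converge to $Q_1$ and $Q_2$ respectively as $k \to \infty$. Then
\begin{equation}\label{e.eigen}
\xi \circ Q_1 = \xi \circ Q_2 = c\, \xi \quad \mbox{ for some } c \in \R.
\end{equation}
To see this, let $\xi(a) < \xi(b)$. For large $k$, Proposition \ref{p.T} (ii) gives $T(z_k + \varepsilon a, w_k + \varepsilon b) < 0$ for all small $\varepsilon > 0$. By (\ref{e.sign}),
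$$T'(f(z_k + \varepsilon a), f(w_k + \varepsilon b)) - T'(f(z_k), f(w_k)) < 0.$$
Apply Proposition \ref{p.T} (ii) to $T'$ and divide by $\varepsilon$. Let first $\varepsilon \to 0$ along the chosen scales, then $k \to \infty$, and then $\kappa \to 0$. We get $\xi(Q_1 a) \leq \xi(Q_2 b)$. So the linear form $\xi(Q_1 a) - \xi(Q_2 b)$ in $(a,b)$ is nonpositive on the half-space $\xi(a) - \xi(b) < 0$. It is therefore a multiple of $\xi(a) - \xi(b)$, which is (\ref{e.eigen}).

Given $z_k$ and $v$, the points $w_k = z_k + r_k v + T(z_k, z_k + r_k v) e$ satisfy the conditions of the claim, and Lemma \ref{l.tangent} supplies tangent maps at these points. Hence {\em every} normal is an eigenvector of the transpose of any limit $Q_1$ as above. We denote its eigenvalue by $c(Q_1, \xi)$.

Fix a normal $\xi$ and let $\eta = \eta_1$ be as in Lemma \ref{l.normal}. Let $v$ and $u$ be regular points with normals $\xi$ and $\eta$. Choose $w_k \in D$ such that $w_k/r_k \to v + u$ and ${\rm d}_{w_k} f$ has a limit $Q_2$. As $\xi$ and $\eta$ are linearly independent, Proposition \ref{p.T} (iii) gives points $z_k$ with
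$$z_k/r_k \to v, \qquad T(x_k, z_k) = T(z_k, w_k) = 0.$$
Let $Q_1$ be a limit of tangent maps at the points $z_k$. Since $f$ is differentiable at $x_k$ and $w_k$, the claim applies to both pairs. Together with Lemma \ref{l.normal} (iii), it gives
$$c(Q, \xi) = c(Q_1, \xi) = c(Q_1, \eta) = c(Q_2, \eta).$$
The same argument, with the same points $w_k$, gives $c(\widetilde{Q}, \xi) = c(Q_2, \eta)$. Thus $\xi \circ Q = \xi \circ \widetilde{Q}$ for every normal $\xi$, and $Q = \widetilde{Q}$.
\end{proof}

We recall the classical interior regularity theorem for strongly elliptic systems (see \cite[Chapter 6]{Mo}). Smoothness comes from the Schauder estimates applied to difference quotients, and analyticity is proved in \cite[Section 6.7]{Mo}.

\begin{theorem}\label{t.elliptic}
Let $f$ be a $C^1$-map defined near $0 \in \R^n$, and let $\sA(x,y,Z)$ be a smooth matrix-valued function defined near $(0, f(0), {\rm d}_0 f)$. Assume that at this point, $\langle \partial_Z \sA \cdot W, W \rangle > 0$ for all matrices $W$ of rank one. If ${\rm div}\, \sA(x, f(x), {\rm d}_x f) = 0$ in the sense of distributions, then $f$ is smooth near $0$. If moreover $\sA$ is real analytic, then so is $f$.
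\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.main1} (i) and (ii)]
In (i), the map $f$ is locally bi-Lipschitz by Proposition \ref{p.Lipschitz}, applied to $f$ and $f^{-1}$. The conclusion follows from Proposition \ref{p.C1} and Lemma \ref{l.tangent}.

In (ii), Proposition \ref{p.Lipschitz} shows that $f^{-1}$ is locally Lipschitz. Its image is open, so by the area formula it has an invertible differential at some point. Then $f$ is differentiable at the corresponding point, and the limit argument in the proof of Lemma \ref{l.tangent} shows that the differential identifies the two cones. Hence the cone of $M'$ has no half-line factor either, and (i) applies.

Near a given point and its image, we can now choose charts and frames $F, F'$ for the same cone $C$ such that $F(0) = F'(0) = {\rm d}_0 f = \Id$. By (i),
$$F'(f(x))^{-1} \circ {\rm d}_x f \circ F(x) \ \in \ \Aut(C).$$
The closed subgroup $\Aut(C) \subset {\rm GL}_n(\R)$ is, near $\Id$, the zero set of an analytic submersion $\Psi$. The kernel of $L := {\rm d}_{\Id} \Psi$ is $\aut(C)$. Let $L^*$ be the adjoint of $L$ and put
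$$\sA(x,y,Z) := L^* \Psi(F'(y)^{-1} Z F(x)).$$
Then $\sA(x, f(x), {\rm d}_x f) = 0$ near $0$. At $(0,0,\Id)$ we have $\langle \partial_Z \sA \cdot W, W \rangle = |LW|^2$, which is positive for $W$ of rank one by Lemma \ref{l.rankone}. Theorem \ref{t.elliptic} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.homogeneous}]
By Theorem \ref{t.main1}, the causal homeomorphisms of $M$ are analytic. They are thus exactly the automorphisms of the $\Aut(C)$-structure formed by the frames adapted to the cones. By Lemma \ref{l.prolong}, this structure is of finite type, with $\dim \aut(C)^{(1)} \leq n$ and $\aut(C)^{(2)} = 0$. The automorphisms of a structure of finite type form a Lie group, whose dimension is at most $n$ plus the dimensions of the structure algebra and its prolongations (\cite[Theorem 5.1 in Chapter I]{Ko}). This proves (i).

In (ii), the identity component of $\Aut(C)$ consists of the positive scalars. Denote by $X_u$ the left-invariant vector field of $u \in \fg$. For a causal homeomorphism $f$, there are then a fixed $P \in \Aut(C)$ and a smooth positive function $\mu$ such that $f_* X_u = \mu X_{Pu}$ for all $u$. Taking brackets, we get
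$$P[u,v] \equiv \mu\, [Pu, Pv] \pmod{\R Pu + \R Pv}.$$
For suitable $u$ and $v$ the left-hand side is nonzero, so $\mu$ is constant. Hence, for each left translation $L_g$, the map $f \circ L_g \circ f^{-1}$ fixes all left-invariant vector fields and is a left translation. This means $f(gx) = f(g) f(1)^{-1} f(x)$, which proves (ii).
\end{proof}

\section{Causal homeomorphisms of irreducible symmetric spaces}\label{s.symmetric}

Let $M = G/H$ be a symmetric space, and let $\fg = \fh + \fq$ be the eigenspace decomposition of $\tau$, so that $\fq$ is the tangent space at the base point. We use the following properties of the canonical connection $\nabla$ (\cite[Chapters X and XI]{KN}). It is $G$-invariant, torsion-free and complete, and its curvature $R(u,v)w = -[[u,v],w]$ is parallel. It is induced by a principal connection on $G \to G/H$, so it preserves every invariant cone structure.

Irreducibility enters the proof of Theorem \ref{t.main2} through the next lemma.

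\begin{lemma}\label{l.null}
Let $M$ be irreducible of dimension at least $3$ and let $C \subset \fq$ be an $H$-invariant cone. Then
\begin{itemize}
\item[(i)] $C$ has no half-line factor, and $m(a) \geq 1$ for all $a \in \Ex(C)$; and
\item[(ii)] the vectors $a \in \Ex(C)$ with $\Ric(a,a) = 0$ span $\fq$.
\end{itemize}
\end{lemma}

\begin{proof}
We first recall the standard description of the $\fh$-module $\fq$ (compare \cite[Chapter 1]{HO}). It is completely reducible, because $\fh$ is reductive in $\fg$. The Killing form is nondegenerate on $\fh$ and on $\fq$. Let $\fq_1 \neq 0$ be a nondegenerate submodule with orthogonal complement $\fq_2 \subset \fq$. Then $[\fq_1, \fq_2]$ is orthogonal to $\fh$, hence zero. So $\fq_1 + [\fq_1, \fq_1]$ is a $\tau$-stable ideal, and $\fq_1 = \fq$.

Consequently, if $\fq$ is reducible, its irreducible submodules are isotropic, and $\fq = \fq_+ \oplus \fq_-$ for two irreducible submodules which are dual to each other. The spaces $[\fq_+, \fq_+]$ and $[\fq_-, \fq_-]$ are orthogonal to $\fh$, hence zero. Thus the endomorphism equal to $\pm 1$ on $\fq_{\pm}$ and to $0$ on $\fh$ is a derivation of $\fg$. It equals ${\rm ad}\, Z$ for some $Z \in \fh$.

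In either case, $\fq$ contains no $\fh$-stable line, because $\dim \fq \geq 3$. This gives $m(a) \geq 1$. A half-line factor is an extreme ray outside the span of the other extreme rays. There are only finitely many such rays, so each of them would be $\fh$-stable. This proves (i).

Suppose that $\fq = \fq_+ \oplus \fq_-$. Letting $t \to \pm\infty$ in $\exp(t\, {\rm ad} Z)$, we see that the projections to $\fq_+$ and $\fq_-$ map $C$ into itself. So each extreme ray lies in $\fq_+$ or $\fq_-$. The form $\Ric$ vanishes on these two spaces, being invariant under $\exp(t\, {\rm ad} Z)$. This gives (ii).

Suppose that $\fq$ is irreducible. The image of $H$ in ${\rm GL}(\fq)$ is unbounded, since otherwise averaging an interior point of $C$ would give a nonzero fixed vector. As $\Ex(C)$ spans $\fq$, there are $b \in \Ex(C)$ and $h_k \in H$ with $|h_k b| \to \infty$. A limit $a$ of $h_k b/|h_k b|$ lies in $\Ex(C)$ and satisfies $\Ric(a,a) = 0$. So the span in (ii) is a nonzero submodule, hence equal to $\fq$.
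\end{proof}

The use of completeness in the next proof follows a known argument on conformal changes of Einstein metrics along null geodesics (see \cite{KM}).

\begin{proof}[Proof of Theorem \ref{t.main2}]
By Lemma \ref{l.null} (i) and Theorem \ref{t.main1}, a causal homeomorphism $f$, local or global, is an analytic diffeomorphism preserving the cones. Let $\widetilde{\nabla} = \nabla + S$ be the pull-back of the canonical connection of $M'$. It is torsion-free and preserves the cone structure of $M$, so $S$ has its values in $\aut(C_x)^{(1)}$. We have to show $S = 0$.

In (ii), the forms $\beta_S$ for $S \in \aut(C)^{(1)}$ make up an $H$-submodule of $\fq^*$. It is a proper submodule by Lemma \ref{l.prolong} (ii), hence zero. So $\aut(C)^{(1)} = 0$, which proves (ii).

In (i), both connections are complete and have parallel Ricci tensors. Let $x \in M$ and $a \in \Ex(C_x)$ with $\Ric(a,a) = 0$. Let $\gamma: \R \to M$ be the $\nabla$-geodesic with initial velocity $a$, and let $m, \sigma, \lambda, s$ be as in Proposition \ref{p.geodesic}.

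The function $s$ is unbounded in both directions. To see this, apply Proposition \ref{p.geodesic} (i), with the two connections exchanged, to the complete $\widetilde{\nabla}$-geodesic with initial velocity $a$. We obtain a smooth function $\tilde{s}: \R \to \R$ such that $\tilde{s} \circ s$ is a $\nabla$-affine parameter on $\gamma$, with value $0$ and derivative $1$ at $0$. Thus $\tilde{s}(s(t)) = t$ for all $t$, and $s(t)$ cannot have a finite limit as $t \to \pm \infty$.

Since the Ricci tensors are parallel, $\Ric(\dot\gamma, \dot\gamma) = 0$ and $\widetilde{\Ric}(\dot\gamma, \dot\gamma) = c\, \dot{s}^2 = c \lambda^{-4}$ for a constant $c$. Proposition \ref{p.geodesic} (ii) becomes
$$m \ddot\lambda = c \lambda^{-3},$$
where $m \geq 1$ by Lemma \ref{l.null} (i). If $c > 0$, then $\lambda$ is strictly convex and grows at least linearly in one direction. Then $s = \int \lambda^{-2}$ is bounded in that direction, a contradiction. So $c \leq 0$ and $\lambda$ is a positive concave function on $\R$, hence constant. It follows that $\sigma = 0$, and $\beta_S(a) = 0$ by Lemma \ref{l.prolong} (i). By Lemma \ref{l.null} (ii), such vectors $a$ span $T_xM$. Thus $\beta_S = 0$, and $S = 0$ by Lemma \ref{l.prolong} (ii).
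\end{proof}

\begin{proof}[Proof of Corollary \ref{c.group}]
The maps in the statement are diffeomorphisms preserving the cones, so they are causal. Conversely, let $f$ be a causal homeomorphism. After a left translation, $f(1) = 1$. The symmetric space $G = (G \times G)/{\rm diag}\, G$ is irreducible of dimension at least $3$, so $f$ is analytic and affine by Theorems \ref{t.main1} and \ref{t.main2}. Hence $P := {\rm d}_1 f$ preserves the curvature, and $f \circ \exp = \exp \circ P$.

Identify $\fg$ with $\fq = \{(u,-u) \mid u \in \fg\}$. We have $\fg \oplus \fg = [\fq, \fq] + \fq$, with $[\fq, \fq]$ acting faithfully on $\fq$, and likewise for $\fg'$. So $P$ extends to an isomorphism $\fg \oplus \fg \to \fg' \oplus \fg'$ commuting with the exchange of the factors. Such an isomorphism either preserves or exchanges the two simple ideals. Accordingly, $P$ or $-P$ is an isomorphism of Lie algebras. Thus one of the two maps $\alpha(x) = f(x)^{\pm 1}$ satisfies $\alpha(xy) = \alpha(x) \alpha(y)$ for $x,y$ near $1$, and then for all $x,y$ by analyticity.
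\end{proof}

\section{Causal curves of a cone structure}\label{s.curves}

Two statements remain to be proved. We work in Set-up \ref{setup}. Its condition (2) implies that for $x \in U$ and $s \geq 0$,
\begin{equation}\label{e.push}
\dist(w, C_x) \leq s \quad \Longrightarrow \quad w + se \in C_x.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l.technical}]
We take $A$ large and then $r$ small, with $Ar \leq 1$. The constants implied by $O(\cdot)$ depend only on Set-up \ref{setup} and not on $A$. All curves are parametrized by $t \in [0,1]$.

The vector $w := y - x + \Phi(p) e$ lies in $C$ and has length $O(r)$. The segment from $x$ to $y + (\Phi(p) + Ar^2) e$ has velocity $w + Ar^2 e$ and stays within $O(r)$ of $0$. At each of its points $z$ we have $\dist(w, C_z) = O(r^2)$. By (\ref{e.push}), the segment is causal if $A$ is large. Thus $T(p) \leq \Phi(p) + Ar^2$.

Let $z(t)$ be a causal curve in $U$ from $x$ to $y + se$, where $s \leq \max(T(p), 0) + r$. Its length $\ell$ satisfies
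\begin{equation}\label{e.length}
|y + se - x| \leq \ell \leq \theta(y + se - x).
\end{equation}
It follows that $|s| = O(r)$ and $\ell = O(r)$, and that $z$ stays within $O(r)$ of $0$. Parametrize $z$ with constant speed $\ell$. Then $\dist(\dot{z}, C) = O(r) \ell$ almost everywhere. Since the distance to $C$ is a convex function, integration gives
\begin{equation}\label{e.near}
\dist(y + se - x, C) = O(r) \ell.
\end{equation}
By (\ref{e.push}), we get $\Phi(p) - s \leq O(r^2)$. Letting $s$ decrease to $T(p)$ completes the proof of (i). If $T(p) \leq 0$, such a curve exists for every small $s > 0$. Letting $s \to 0$ in (\ref{e.length}) and (\ref{e.near}) proves (iii).

For (ii), write $q = (x_1, y_1)$ and let $z_1(t)$ be the segment from $x_1$ to $y_1 + \Phi(q) e$. Its velocity lies in $C$ and has length $O(r)$. With $z$ as above, put
$$z_{\varepsilon}(t) := (1 - \varepsilon) z(t) + \varepsilon z_1(t) + \varepsilon A r^2 t e.$$
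Then $|z_{\varepsilon}| = O(r)$ and $|z_{\varepsilon} - z| = \varepsilon\, O(r)$. By Set-up \ref{setup} (1) and the convexity of the cones,
$$\dist\big( (1-\varepsilon) \dot{z} + \varepsilon \dot{z}_1, \ C_{z_{\varepsilon}} \big) \ \leq \ k |z_{\varepsilon} - z|\, |\dot{z}| + \varepsilon k |z_{\varepsilon}|\, |\dot{z}_1| \ = \ \varepsilon\, O(r^2).$$
By (\ref{e.push}), the curve $z_{\varepsilon}$ is causal if $A$ is large. Its endpoints show that
$$T((1-\varepsilon) p + \varepsilon q) \leq (1-\varepsilon) s + \varepsilon \Phi(q) + \varepsilon A r^2.$$
Letting $s$ decrease to $T(p)$ proves (ii).
\end{proof}

The last lemma recovers the topology of an ordered manifold from its order.

\begin{lemma}\label{l.order}
Let $M$ be ordered, write $\preceq$ for $\preceq_M$, and use Set-up \ref{setup} at a point $x \in M$.
\begin{itemize}
\item[(i)] The relations $\preceq$ and $\preceq_U$ agree near $(x,x)$.
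\item[(ii)] Each neighborhood of $x$ contains the order interval $\{ u \mid y \preceq u \preceq z\}$ for all $y, z$ close enough to $x$.
\item[(iii)] A decreasing sequence with infimum $x$ converges to $x$, and so does an increasing sequence with supremum $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K \subset U$ be a closed ball about $x$. Suppose that $y \preceq z$, with $y$ in the interior of $K$. There is a sequence of causal curves whose endpoints converge to $y$ and $z$. Either infinitely many of them lie in $K$, or infinitely many meet $\partial K$. Hence at least one of the following holds:
\begin{itemize}
\item[(a)] $z \in K$ and $y \preceq_U z$;
\item[(b)] $y \preceq w \preceq z$ for some $w \in \partial K$.
\end{itemize}
When $y$ and $z$ are close enough to $x$, (b) is impossible, because $\preceq$ is closed and antisymmetric and $\partial K$ is compact. This proves (i). For such $y,z$ and $y \preceq u \preceq z$, transitivity excludes (b) for the pair $(y,u)$ as well. So $u \in K$, which proves (ii).

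Let $y_k$ decrease with infimum $x$, and suppose that $y_k \notin K$ for infinitely many $k$. For these $k$, (b) gives $w_k \in \partial K$ with $x \preceq w_k \preceq y_k$. A limit point $w \in \partial K$ satisfies $x \preceq w$ and is a lower bound of the sequence. Thus $w = x$, a contradiction. The case of increasing sequences follows by reversing the cones.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.main1}]
Let $f$ be an isomorphism between the orders of $M$ and $M'$, and use Set-up \ref{setup} at $x \in M$. The sequence $x + e/k$ is decreasing, and its infimum is $x$ because the order is closed. Likewise $x - e/k$ is increasing with supremum $x$. These properties are preserved by $f$, so $f(x \pm e/k) \to f(x)$ by Lemma \ref{l.order} (iii). The order interval between $x - e/k$ and $x + e/k$ is a neighborhood of $x$ by Set-up \ref{setup} (2), and its image shrinks to $f(x)$ by Lemma \ref{l.order} (ii). Hence $f$ is continuous, and so is $f^{-1}$. By Lemma \ref{l.order} (i), the homeomorphism $f$ is causal.
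\end{proof}

\begin{thebibliography}{KMO}

\bibitem[Al]{Al} A. D. Alexandrov, A contribution to chronogeometry. Canad. J. Math. 19 (1967), 1119--1128.

\bibitem[AC]{AC} N. B. Andersen and M. G. Cowling, Rigidity of causal maps. arXiv:1307.4903.

\bibitem[Be]{Be} W. Bertram, On some causal and conformal groups. J. Lie Theory 6 (1996), 215--247.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, {\em Analysis on symmetric cones}. Oxford University Press, 1994.

\bibitem[Gu]{Gu} A. K. Guts, Axiomatic relativity theory. Russian Math. Surveys 37 (1982), no. 2, 41--89.

\bibitem[HKM]{HKM} S. W. Hawking, A. R. King and P. J. McCarthy, A new topology for curved space-time which incorporates the causal, differential, and conformal structures. J. Math. Phys. 17 (1976), 174--181.

\bibitem[HO]{HO} J. Hilgert and G. \'Olafsson, {\em Causal symmetric spaces. Geometry and harmonic analysis}. Academic Press, 1997.

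\bibitem[HL]{HL} J.-M. Hwang and Q. Li, Minimal rational curves on equivariant compactifications of symmetric spaces. arXiv preprint, December 2025.

\bibitem[HM]{HM} J.-M. Hwang and N. Mok, Birationality of the tangent map for minimal rational curves. Asian J. Math. 8 (2004), 51--63.

\bibitem[Ka]{Ka} S. Kaneyuki, Automorphism groups of causal Makarevich spaces. J. Lie Theory 21 (2011), 885--904.

\bibitem[KMO]{KMO} W. Kaup, Y. Matsushima and T. Ochiai, On the automorphisms and equivalences of generalized Siegel domains. Amer. J. Math. 92 (1970), 475--498.

\bibitem[KM]{KM} V. Kiosak and V. S. Matveev, There are no conformal Einstein rescalings of complete pseudo-Riemannian Einstein metrics. C. R. Math. Acad. Sci. Paris 347 (2009), 1067--1069.

\bibitem[Ko]{Ko} S. Kobayashi, {\em Transformation groups in differential geometry}. Springer, 1972.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, {\em Foundations of differential geometry, Vol. II}. Interscience, 1969.

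\bibitem[LGI]{LGI} B. Lemmens, O. van Gaans and H. van Imhoff, On the linearity of order-isomorphisms. arXiv:1904.06393.

\bibitem[Le]{Le} A. V. Levichev, Left-invariant Lorentz order on the fundamental affine group. Siberian Math. J. 28 (1987), 473--476.

\bibitem[Ma]{Ma} D. B. Malament, The class of continuous timelike curves determines the topology of spacetime. J. Math. Phys. 18 (1977), 1399--1404.

\bibitem[Mi]{Mi} E. Minguzzi, Causality theory for closed cone structures with applications. Rev. Math. Phys. 31 (2019), 1930001.

\bibitem[Mo]{Mo} C. B. Morrey, {\em Multiple integrals in the calculus of variations}. Springer, 1966.

\bibitem[Pe]{Pe} J. Peleska, A characterization for isometries and conformal mappings of pseudo-Riemannian manifolds. Aequationes Math. 27 (1984), 20--31.

\bibitem[Ro]{Ro} R. T. Rockafellar, {\em Convex analysis}. Princeton University Press, 1970.

\bibitem[Vi]{Vi} E. B. Vinberg, Invariant convex cones and orderings in Lie groups. Funct. Anal. Appl. 14 (1980), 1--10.

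\end{thebibliography}
\end{document}
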